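# A short proof of the point vortex limit for generalized SQG with vortices of arbitrary signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geldhauser and Romito proved that vortex blobs for the inviscid generalized surface quasi-geostrophic equation converge to point vortices when $\sqrt3<m<2$. We give a short, self-contained proof based on one Gronwall inequality. It covers all $1<m<2$, intensities of arbitrary signs, and every weak solution whose $L^1$ and $L^\infty$ norms do not exceed their initial values. It also gives the rate $O(\varepsilon)$. The proof uses no particle trajectories, no decomposition of the solution into blobs, and no confinement of supports.

## 1. The theorem

Let $1<m<2$ and put $\alpha=2-m\in(0,1)$. The generalized SQG equation on $\mathbb R^2$, with velocity $u=\nabla^\perp(-\Delta)^{-m/2}\theta$, is

$$
\partial_t\theta+\nabla\cdot(u\theta)=0,\qquad u=K*\theta,\qquad K(z)=c\,\frac{z^\perp}{|z|^{2+\alpha}} .
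$$

The value of the constant $c$ plays no role. The point vortex system with intensities $\gamma_1,\dots,\gamma_N\in\mathbb R$ is

$$
\dot X_j=\sum_{k\ne j}\gamma_kK(X_j-X_k),\qquad j=1,\dots,N. \tag{1}
$$

By a *solution* on $[0,T]$ we mean a measurable function $\theta$, with $\theta(0)\in L^1\cap L^\infty$, such that for all $t\in[0,T]$ and $\varphi\in C_c^\infty(\mathbb R^2)$,

$$
\int\varphi\,\theta(t)\,dx-\int\varphi\,\theta(0)\,dx=\int_0^t\!\!\int \theta\,u\cdot\nabla\varphi\,dx\,ds, \tag{2}
$$

$$
\|\theta(t)\|_{L^1}\le\|\theta(0)\|_{L^1},\qquad \|\theta(t)\|_{L^\infty}\le\|\theta(0)\|_{L^\infty}. \tag{3}
$$

The velocity $u$ is bounded, because $K\in L^1+L^\infty$. For bounded Lipschitz $f$ we write $\|f\|_{BL}=\|f\|_{L^\infty}+\operatorname{Lip}(f)$. Balls $B_r(x)$ are open, and $B_r=B_r(0)$.

**Theorem 1.** *Let $1<m<2$, $A>0$ and $1\le\eta<\frac m{2-m}$. Let $X_1,\dots,X_N$ solve (1) on $[0,T]$ without collisions. For small $\varepsilon>0$, let $\theta_\varepsilon$ be any solution on $[0,T]$ such that*

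$$
\theta_\varepsilon(0)=\sum_{j=1}^N\gamma_j\rho_j^\varepsilon,\qquad \rho^\varepsilon_j\ge0,\qquad\int\rho^\varepsilon_j=1,\qquad \operatorname{supp}\rho^\varepsilon_j\subset \overline{B_\varepsilon(X_j(0))}, \tag{4}
$$

*and $\|\theta_\varepsilon(0)\|_{L^\infty}\le A\varepsilon^{-2\eta}$. Then there are $C_T,\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$ and all bounded Lipschitz $f$,*

$$
\sup_{0\le t\le T}\Big|\int f\,\theta_\varepsilon(t)\,dx-\sum_{j=1}^N\gamma_jf(X_j(t))\Big|\le C_T\,\varepsilon\,\|f\|_{BL}. \tag{5}
$$

*For every bounded continuous $f$, the left side of (5) tends to $0$ as $\varepsilon\to0$.*

The case $\sqrt3<m<2$, $\eta=1$ contains the main theorem of Geldhauser and Romito [GR, Theorem 3.6]. (The weights $\gamma_j$ are missing from the formula displayed there, by a misprint.) Their theorem concerns the weak solutions of [GR, Theorem 2.6], and (2) and (3) are among the properties listed in that statement. We use nothing about how those solutions are constructed. A footnote in [GR] allows $\eta<\frac{m(m-1)}{3-m}$, and this range is also contained in ours.

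## 2. Previous proofs and what is new

**Arbitrary signs.** The known route is the confinement method that Marchioro and Pulvirenti [MP] developed for the Euler equation. Geldhauser and Romito follow it for $\sqrt3<m<2$. Cavallaro, Garra and Marchioro [CGM2] follow it for all $1<m<2$, and they refer to their paper [CGM1] for an earlier localization result. The result of [CGM2] is the strongest I know: for $\eta=1$ and $\beta<\frac{2-2\alpha}{4-\alpha}$, the supports stay within $\varepsilon^\beta$ of the point vortices for a time of order $|\log\varepsilon|$.

The proofs in [GR] and [CGM2] have five stages:

1. Isolate one blob in an external Lipschitz field.
2. Estimate its centre and its moment of inertia.
3. Bound the mass far from the centre by iterating over about $|\log\varepsilon|$ scales.
4. Bound the radial velocity of the outer particles, and so confine the support.
5. Use the confinement to justify the reduction in stage 1.

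**Equal signs.** Rosenzweig [R], following Marchioro [M], avoids confinement by using a truncated moment of inertia and a Gronwall bootstrap. His theorem covers $1<m\le2$, is stated for smooth solutions, and allows vanishing dissipation. It requires all $\gamma_j$ to have the same sign, so it does not contain the theorem of [GR]. He also names the obstacle: replacing $\theta$ by $|\theta|$ in the moment destroys the symmetry of the double integrals.

The 2026 paper [GCR, §1.2] still cites [R] and [CGM2] as the available general desingularization results.

**What is new.** We never differentiate an integral of $|\theta|$. We differentiate only the signed quantities $a_j=\int\chi_j\theta$, where $\chi_j$ is a bump equal to $1-|x-X_j|^2$ near $X_j$. The total mass of $|\theta|$ is at most $\sum_j|\gamma_j|$. So the $a_j$ can all be close to the $\gamma_j$ only if nearly all of that mass sits near the tops of the bumps. The single quantity

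$$E=\sum_j|a_j-\gamma_j|$$

therefore controls the position, spread and intensity of every vortex, whatever the signs. One inequality for $E$ replaces all five stages above. We also split the kernel rather than the domain of integration. This leaves two terms to estimate and avoids the case analysis of [R].

The resulting theorem applies to every weak solution satisfying (3), with no flow map or approximation scheme required. It does not assert confinement of supports. That is an intermediate step in [GR] and an additional conclusion in [CGM2], but it is not part of the theorem being reproved.

**Borrowed ideas.** Symmetrization of the nonlinearity is classical [D, S]. Truncated quadratic weights centred at the point vortices appear in [R], as do the potential bound of Step 4 and the bootstrap of Step 5. Estimates of net vorticity without a sign condition appear in [ILN]. Step 1 is a point vortex analogue of a device of Jerrard and Smets [JS] for curves moving by binormal curvature. They compare a mass bound with the integral of a test field whose length falls off quadratically from $1$.

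## 3. Proof of Theorem 1

Write $\theta=\theta_\varepsilon$, $\Gamma=\sum_j|\gamma_j|$ and $M=A\varepsilon^{-2\eta}$. We may assume $\Gamma>0$. By (3),

$$\|\theta(t)\|_{L^1}\le\Gamma,\qquad\|\theta(t)\|_{L^\infty}\le M .$$

Fix $r\in(0,\frac13]$ such that $|X_j(t)-X_k(t)|\ge6r$ for $j\ne k$ and $t\in[0,T]$. At each time the balls $B_{3r}(X_j)$ are then disjoint. Fix a smooth radial function $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $B_{2r}$ and to $0$ outside $B_{3r}$. Define

$$
\chi_j(t,x)=\big(1-|x-X_j(t)|^2\big)\,\zeta(x-X_j(t))\ge0,\qquad d(t,x)=\min\Big\{r,\ \min_j|x-X_j(t)|\Big\},
$$

$$
a_j(t)=\int\chi_j\,\theta\,dx,\qquad E(t)=\sum_j|a_j(t)-\gamma_j| .
$$

Constants $C$ depend only on $K,N,\Gamma,r,\zeta$, and never on $\varepsilon$, $M$ or $t$. In Steps 1–4 we work at a fixed time.

### Step 1. $E$ controls the spread of $|\theta|$

We have $d^2\le1-\sum_j\chi_j$ everywhere. Indeed, on $B_{3r}(X_k)$ the right side equals $1-\chi_k\ge|x-X_k|^2$, and outside these balls it equals $1$. Since $\int\chi_j|\theta|\ge|a_j|$, it follows that

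$$
\int d^2|\theta|\ \le\ \Gamma-\sum_j\int\chi_j|\theta|\ \le\ \sum_j\big(|\gamma_j|-|a_j|\big)\ \le\ E. \tag{6}
$$

In particular $\sum_j|a_j|\le\Gamma$, so $E\le2\Gamma$. By Cauchy–Schwarz,

$$
\int d\,|\theta|\le\sqrt{\Gamma E}. \tag{7}
$$

### Step 2. $E$ controls the distance to the point vortices

Let $f$ be bounded and Lipschitz, and put $g=f-\sum_jf(X_j)\chi_j$. Then $g$ vanishes at every $X_j$, and $\|g\|_{BL}\le C\|f\|_{BL}$. Hence $|g|\le C\|f\|_{BL}\,d$. By (7) and $E\le2\Gamma$,

$$
\Big|\int f\theta-\sum_j\gamma_jf(X_j)\Big|=\Big|\int g\,\theta+\sum_j(a_j-\gamma_j)f(X_j)\Big|\le C\|f\|_{BL}\sqrt E. \tag{8}
$$

It remains to show that $E=O(\varepsilon^2)$.

Split the kernel into a short-range and a long-range part:

$$K=S+L,\qquad S(z)=\zeta(3z)K(z).$$

The kernel $S$ is odd and integrable, vanishes for $|z|\ge r$, and satisfies $S(z)\cdot z=0$. The kernel $L$ is bounded and Lipschitz, vanishes near $0$, and equals $K$ for $|z|\ge r$.

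We test the equation with $\chi_j$; the Appendix gives the routine justification for a moving test function. Since $\partial_t\chi_j=-\dot X_j\cdot\nabla\chi_j$, the function $a_j$ is Lipschitz and, for almost every $t$,

$$
\dot a_j=\underbrace{\int\nabla\chi_j\cdot(L*\theta-\dot X_j)\,\theta\,dx}_{I_j}\ +\ \underbrace{\int\nabla\chi_j\cdot(S*\theta)\,\theta\,dx}_{J_j}. \tag{9}
$$

### Step 3. The long-range term

Since $L(0)=0$, equation (1) reads $\dot X_j=\sum_{k=1}^N\gamma_kL(X_j-X_k)$. Applying (8) to the two components of $L(X_j-\cdot)$ gives

$$|(L*\theta)(X_j)-\dot X_j|\le C\sqrt E .$$

Also $\operatorname{Lip}(L*\theta)\le\Gamma\operatorname{Lip}(L)$. Therefore

$$|(L*\theta)(x)-\dot X_j|\le C\big(|x-X_j|+\sqrt E\big).$$

We have $|\nabla\chi_j(x)|\le C|x-X_j|$, because $\nabla\chi_j(X_j)=0$. Moreover $\nabla\chi_j$ vanishes outside $B_{3r}(X_j)$, and inside that ball $|x-X_j|\le3d(x)$. By (6) and (7),

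$$
|I_j|\le C\int d\,\big(d+\sqrt E\big)|\theta|\le CE. \tag{10}
$$

### Step 4. The short-range term

Since $S$ is odd, exchanging $x$ and $y$ gives

$$
J_j=\frac12\iint H(x,y)\,\theta(x)\theta(y)\,dx\,dy,\qquad H(x,y)=S(x-y)\cdot\big(\nabla\chi_j(x)-\nabla\chi_j(y)\big). \tag{11}
$$

The function $H$ is symmetric, and $|H(x,y)|\le C|x-y|^{-\alpha}$.

We claim that $H(x,y)=0$ whenever $d(x)<r$. If $|x-y|\ge r$, then $S(x-y)=0$. Otherwise $x$ and $y$ lie in the same ball $B_{2r}(X_k)$. Then $\nabla\chi_j(x)-\nabla\chi_j(y)$ equals $-2(x-y)$ if $k=j$, and $0$ if $k\neq j$. In both cases it is orthogonal to $S(x-y)$, which proves the claim.

By symmetry, $H$ vanishes unless $d(x)=d(y)=r$. With $h=|\theta|\,\mathbf 1_{\{d=r\}}$ we thus have

$$|J_j|\le C\iint\frac{h(x)h(y)}{|x-y|^{\alpha}}\,dx\,dy .$$

Here $0\le h\le M$, and $\int h\le E/r^2$ by (6). If $E=0$, then $J_j=0$. Otherwise, split the $y$-integral at $|x-y|=\ell:=\sqrt{E/M}$ to get

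$$
\int\frac{h(y)}{|x-y|^\alpha}\,dy\le CM\ell^{2-\alpha}+C\ell^{-\alpha}E\le CM^{\alpha/2}E^{1-\alpha/2}.
$$

Hence

$$
|J_j|\le C\,Q\,E,\qquad\text{where }Q:=M^{\alpha/2}E^{1-\alpha/2}. \tag{12}
$$

### Step 5. Gronwall

By (9), (10) and (12), there is a constant $C_0>0$, independent of $\varepsilon$ and $M$, such that

$$
E(t)\le E(0)+C_0\int_0^t\big(1+Q(s)\big)E(s)\,ds. \tag{13}
$$

For $\varepsilon\le r$, assumption (4) gives $\gamma_j-a_j(0)=\gamma_j\int|x-X_j(0)|^2\rho_j^\varepsilon\,dx$. Thus $E(0)\le\Gamma\varepsilon^2$.

If $Q\le1$ on $[0,t)$, Gronwall's lemma yields

$$
E(t)\le\Gamma e^{2C_0T}\varepsilon^2,\qquad\text{and so}\qquad Q(t)\le A^{\alpha/2}\big(\Gamma e^{2C_0T}\big)^{1-\alpha/2}\,\varepsilon^{\,2-\alpha-\alpha\eta}. \tag{14}
$$

The exponent $2-\alpha-\alpha\eta=m-(2-m)\eta$ is positive. Choose $\varepsilon_0\le r$ so that the last bound is at most $\frac12$ for $\varepsilon\le\varepsilon_0$. Then there can be no first time at which the continuous function $Q$ is at least $1$. So (14) holds on all of $[0,T]$, and (8) gives (5).

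Finally, let $f$ be bounded and continuous, and let $\delta>0$. Choose a bounded Lipschitz $\tilde f$ with $|f-\tilde f|\le\delta$ on a closed disc containing all the balls $B_r(X_j(t))$, $t\in[0,T]$. By (6), the mass of $|\theta_\varepsilon(t)|$ outside this disc is at most $E(t)/r^2=O(\varepsilon^2)$. Applying (5) to $\tilde f$, we see that the left side of (5) for $f$ has upper limit at most $2\Gamma\delta$ as $\varepsilon\to0$. Since $\delta$ is arbitrary, the proof is complete. $\qquad\blacksquare$

## 4. The two endpoints

This section is not needed for Theorem 1. It records what the same inequality gives for the Euler equation ($\alpha=0$) and for SQG ($\alpha=1$). For SQG, $K*\theta$ is understood as a principal value.

**Corollary 2.** *Let $X$ solve (1) on $[0,T]$ without collisions, and let $r$ be as above. For $\varepsilon\le r$, let $\theta_\varepsilon$ be solutions with data (4).*

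*(a) If $\alpha=0$, then (5) holds with no restriction on the growth of $\|\theta_\varepsilon(0)\|_{L^\infty}$.*

*(b) If $\alpha=1$ and $\|\theta_\varepsilon(0)\|_{L^\infty}\le A\varepsilon^{-2}$, then (5) holds with $T$ replaced by some $T_*>0$ independent of $\varepsilon$.*

*Proof.* (a) The derivation of (13) is unchanged, with $M=\|\theta_\varepsilon(0)\|_{L^\infty}$. Now $Q=E\le2\Gamma$, so $E(t)\le\Gamma\varepsilon^2e^{C_0(1+2\Gamma)t}$. Apply (8).

(b) In deriving (13), we used $\alpha<1$ only to know that $u\theta$ is bounded in $L^1$ and to justify the exchange of variables in (11).

For $\alpha=1$, the components of $u$ are multiples of Riesz transforms of $\theta\in L^2$. These transforms are bounded on $L^2$, and their truncations to $|z|>\delta$ converge to them strongly on $L^2$ [St, Ch. II]. Thus $u\theta$ is bounded in $L^1$. Identity (11) holds with $S\mathbf 1_{\{|z|>\delta\}}$ in place of $S$. As $\delta\to0$, its left side converges by the $L^2$ convergence just quoted. Its right side converges by dominated convergence, since $|H|\le C|x-y|^{-1}$.

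So (13) holds with $Q=\sqrt{AE}/\varepsilon$. Set

$$T_*=\min\Big\{T,\ \frac{\log2}{C_0(1+2\sqrt{A\Gamma})}\Big\}.$$

As long as $E\le4\Gamma\varepsilon^2$ and $t\le T_*$, we have $Q\le2\sqrt{A\Gamma}$, and Gronwall's lemma gives $E\le2\Gamma\varepsilon^2$. By continuity this bound holds on $[0,T_*]$. Apply (8). $\qquad\blacksquare$

For comparison, the Euler results [MP] and [CS] assume that an $L^p$ norm, $2<p\le\infty$, grows at most like a power of $1/\varepsilon$. The SQG case is left open in [R]. I do not obtain (b) up to an arbitrary collision-free time $T$.

## Appendix: the moving test function

We derive (9) from (2). Let $0\le s<t\le T$. Applying (2) with the fixed test function $\chi_j(t,\cdot)$ gives

$$
a_j(t)-a_j(s)=\int_s^t\!\!\int\nabla\chi_j(t)\cdot u(\tau)\,\theta(\tau)\,dx\,d\tau+\int_s^t\!\!\int\partial_\tau\chi_j(\tau)\,\theta(s)\,dx\,d\tau .
$$

The product $u\theta$ is bounded in $L^1$, uniformly in time. So replacing $\nabla\chi_j(t)$ by $\nabla\chi_j(\tau)$ in the first term costs $O((t-s)^2)$. Replacing $\theta(s)$ by $\theta(\tau)$ in the second term also costs $O((t-s)^2)$, by (2) with the test function $\partial_\tau\chi_j(\tau,\cdot)$. The implied constants may depend on $\varepsilon$, which is fixed here. Summing over a partition of $[0,t]$ and letting its mesh tend to zero gives

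$$
a_j(t)-a_j(0)=\int_0^t\!\!\int\big(\partial_\tau\chi_j+u\cdot\nabla\chi_j\big)\,\theta\,dx\,d\tau .
$$

The inner integral is bounded in $\tau$, so $a_j$ is Lipschitz and (9) holds almost everywhere.

## References

[CGM1] G. Cavallaro, R. Garra, C. Marchioro, *Localization and stability of active scalar flows*, Riv. Mat. Univ. Parma 4 (2013).

[CGM2] G. Cavallaro, R. Garra, C. Marchioro, *Long time localization of modified surface quasi-geostrophic equations*, Discrete Contin. Dyn. Syst. Ser. B 26 (2021); arXiv:2004.11183.

[CS] S. Ceci, C. Seis, *On the dynamics of point vortices for the 2D Euler equation with $L^p$ vorticity*, arXiv:2107.12820.

[D] J.-M. Delort, *Existence de nappes de tourbillon en dimension deux*, J. Amer. Math. Soc. 4 (1991), 553–586.

[GCR] L. Godard-Cadillac, A. Roy, *Local well-posedness for a moving rigid region in Surface Quasi-Geostrophic equations*, arXiv:2605.23289.

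[GR] C. Geldhauser, M. Romito, *Point vortices for inviscid generalized surface quasi-geostrophic models*, Discrete Contin. Dyn. Syst. Ser. B 25 (2020), 2583–2606; arXiv:1812.05166. Statements and numbering refer to the December 2018 version.

[ILN] D. Iftimie, M. C. Lopes Filho, H. J. Nussenzveig Lopes, *On the large-time behavior of two-dimensional vortex dynamics*, Physica D 179 (2003), 153–160.

[JS] R. L. Jerrard, D. Smets, *On the motion of a curve by its binormal curvature*, J. Eur. Math. Soc. 17 (2015), 1487–1515.

[M] C. Marchioro, *On the vanishing viscosity limit for two-dimensional Navier–Stokes equations with singular initial data*, Math. Methods Appl. Sci. 12 (1990), 463–470.

[MP] C. Marchioro, M. Pulvirenti, *Vortices and localization in Euler flows*, Comm. Math. Phys. 154 (1993), 49–61.

[R] M. Rosenzweig, *Justification of the point vortex approximation for modified surface quasi-geostrophic equations*, SIAM J. Math. Anal. 52 (2020); arXiv:1905.07351.

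[S] S. Schochet, *The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation*, Comm. Partial Differential Equations 20 (1995), 1077–1104.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
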